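\documentclass[11pt,showkeys]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{slashed}

\begin{document}
\raggedbottom

\title{Spinor domain walls of finite energy for an arbitrary fermion mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study plane symmetric domain walls created by one classical spinor field in a five-dimensional spacetime with a nondiagonal metric.
Walls of this type with a nonzero frequency have so far been found numerically, and their energy is finite only if the fermion mass obeys $m<\frac12\sqrt{\Lambda/6}$.
We prove that this restriction can be removed.
For every mass $m\neq0$, every quartic coupling (including zero), and every sufficiently large $n$, there is a $Z_2$-symmetric wall whose spinor functions have exactly $n$ nodes. There is also a continuum of asymmetric walls with the same $n$.
All these solutions are smooth and geodesically complete, join two asymptotically anti-de Sitter regions, and have finite charge and energy per unit three-volume.
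The proof rests on an invariant region for the Einstein equations which does not depend on the mass or the coupling.
For a massless field we also obtain regular walls in closed form without a cosmological constant.
\end{abstract}

\keywords{Thick domain wall solutions, Einstein-Dirac equations, nondiagonal metric, bound states, existence proof}

\maketitle

\section{Introduction}

A gravitating Dirac field carries spin, and this makes self-consistent solutions of the Einstein-Dirac equations hard to construct.
The usual remedy is to combine several spinors whose spins cancel, as in the particlelike configurations of Ref.~\cite{FSY} and the wormholes of Refs.~\cite{BKR,KZ}.
Even then most solutions are known only numerically.
This includes the planar anti-de Sitter (AdS) wormholes of Ref.~\cite{LiuMiao}, which were computed in four dimensions for two charged spinors of mass $0.2$ in units of the inverse AdS radius.

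Plane symmetric solutions are also of interest as models of thick branes (see the review~\cite{DFM}).
Five-dimensional walls made of a time-independent nonlinear spinor field were studied in Refs.~\cite{DF1,CuiLiu}.
In Ref.~\cite{DF2} a harmonic time dependence was allowed for a pair of spinors. The equations were treated there as a nonlinear eigenvalue problem for the frequency, and one numerical example was given.
The starting point of the present paper is the work of Dzhunushaliev, Folomeev, and Zholdakhmet~\cite{DFZ}, who kept a single spinor and included the nondiagonal metric component which its spin produces.
They found walls in closed form for zero frequency and momentum, and numerically otherwise.
In terms of the AdS radius $L=\sqrt{6/\Lambda}$, their asymptotic analysis shows that in the general case the spinor decays only for $mL<2$, and that the energy is finite only for
\begin{equation}
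	0<m<\frac12\sqrt{\frac{\Lambda}{6}}=\frac{1}{2L}.
\label{old}
\end{equation}
This is the familiar range in which both falloffs of a Dirac field in AdS are normalizable~\cite{IqbalLiu}.
Their calculations also suggested that regular walls require $\Lambda\neq0$.

Our main purpose is to remove both restrictions on the mass.
For this the slowly decaying mode of the spinor must be absent on both sides of the wall, while the metric, which is itself unknown, must stay regular.
We prove that this happens at infinitely many frequencies for any $m\neq0$ and any quartic coupling.
Shooting with a rotation angle, stopped when an energy-like function changes sign, is a known technique for nonlinear Dirac equations in flat space~\cite{BCDM,LeTreust}, and we borrow this idea.
The new ingredient is an estimate which controls the gravitational field during the shooting.
We also give closed-form regular walls with $\Lambda=0$.
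All the arguments are analytical.

As in Ref.~\cite{DFZ}, the spinor is a classical commuting field.
The frequency of our AdS walls has the same sign as in the numerical examples of that paper, which corresponds to negative energy.
They are therefore not the positive-frequency single-particle states considered by Weinbaum~\cite{Weinbaum}, who has given evidence that such states cannot support static spherical wormholes.

\section{Field equations}
\label{sec_eq}

We use the model and conventions of Ref.~\cite{DFZ}. In units $8\pi G=c=\hbar=1$, the action is
$$
	S=\int\left[-\frac R2+\Lambda+\frac{\imath}{2}\left(\bar\psi\slashed{\nabla}\psi-\bar\psi\overleftarrow{\slashed{\nabla}}\psi\right)
	-m\bar\psi\psi+\frac\lambda2\left(\bar\psi\psi\right)^2\right]\sqrt g\,d^5x ,
$$
so that $\Lambda>0$ corresponds to AdS. The metric and the spinor (in the chiral representation) are
\begin{equation}
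	ds^2=\chi^2dt^2-\phi^2\left(dx^2+dy^2\right)-\left(\xi\,dt+\eta\,dz\right)^2-dr^2,\qquad
	\psi=e^{\imath(\Omega t+Mz)}\left(A,0,B,0\right)^T ,
\label{ansatz}
\end{equation}
with the 5-bein $(\chi dt,\phi dx,\phi dy,\xi dt+\eta dz,dr)$. All six functions are real and depend only on $r$.
The metric is Lorentzian whenever $\chi,\phi,\eta>0$.
We put $M=0$ until Sec.~\ref{sec_geom}.

Let a prime denote $d/dr$, let $H_f=f'/f$, and define
$$
	W=\chi\phi^2\eta,\quad q=\frac{\eta}{\chi}\left(\frac\xi\eta\right)',\quad (a,b)=\sqrt W(A,B),\quad
	\nu=A^2+B^2,\quad s=2AB,\quad \varepsilon=\frac\Omega\chi,\quad \rho=\varepsilon\nu .
$$
Note that $|s|\le\nu$. The Einstein-Dirac equations derived in Sec.~II of Ref.~\cite{DFZ} then take the form
\begin{align}
	(WH_\phi)'&=\tfrac13W(2\Lambda-ms),
\label{E1}\\
	(WH_\eta)'&=\tfrac13W(2\Lambda-ms)-\tfrac12Wq\left(q-\tfrac s2\right),
\label{E2}\\
	(WH_\chi)'&=\tfrac13W(2\Lambda-ms)+\tfrac12Wq\left(q-\tfrac s2\right)-W\rho,
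\label{E3}\\
	\left[\tfrac{\eta}{\chi}W\left(q-\tfrac s2\right)\right]'&=0,
\label{E4}\\
	a'=\mu a+\varepsilon b,\qquad b'&=-\mu b-\varepsilon a,\qquad \mu=m+\tfrac q4-\lambda s,
\label{Dirac}
\end{align}
with the constraint
\begin{equation}
	\mathcal K\equiv\tfrac14q^2+H_\phi^2+2H_\phi(H_\chi+H_\eta)+H_\chi H_\eta=\Lambda-ms+\tfrac\lambda2s^2-\rho .
\label{constr0}
\end{equation}
Equations \eqref{E1}-\eqref{E3} are the equations for $\phi,\eta,\chi$ of Ref.~\cite{DFZ} with $\mathcal K$ eliminated by the constraint.
Equation \eqref{E4} is the difference of the equations for $\xi$ and $\eta$, rewritten with the help of
\begin{equation}
	(Ws)'=-2\varepsilon\left(a^2-b^2\right).
\label{Sprime}
\end{equation}
Equivalently, Eqs.~\eqref{E1}-\eqref{constr0} are the Euler-Lagrange equations and the zero-energy condition for the Lagrangian
$W\left[\mathcal K+\Lambda-(m+q/4)s+\lambda s^2/2-\rho\right]+ba'-ab'$.

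We set the integration constant in Eq.~\eqref{E4} to zero. Then $q=s/2$, Eqs.~\eqref{E1} and \eqref{E2} coincide, and we may take $\eta=\phi$.
The function $\xi$ is recovered by a quadrature and affects the other fields only through a shift of the coupling:
\begin{equation}
	\left(\frac\xi\phi\right)'=\frac{\chi s}{2\phi},\qquad \mu=m+\kappa s,\qquad \kappa\equiv\frac18-\lambda .
\label{xi}
\end{equation}
The remaining Einstein equations are Eq.~\eqref{E1},
\begin{equation}
	\left[W(H_\phi-H_\chi)\right]'=W\rho ,
\label{E5}
\end{equation}
and the constraint
\begin{equation}
	3H_\phi(H_\phi+H_\chi)=\Lambda-\Pi,\qquad \Pi\equiv\rho+ms+\tfrac\kappa2s^2 .
\label{constr}
\end{equation}
The Dirac equations imply
\begin{equation}
	(W\Pi)'=-W\left(H_\chi\rho+\tfrac\kappa2H_Ws^2\right).
\label{Piprime}
\end{equation}
Together with Eqs.~\eqref{E1} and \eqref{E5}, this shows that $W^2\left[3H_\phi(H_\phi+H_\chi)-\Lambda+\Pi\right]$ is constant.
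The constraint therefore needs to be imposed at one point only.

The system is invariant under the reflection
\begin{equation}
	r\to-r,\qquad (a,b)\to\pm(b,a),\qquad \xi\to-\xi ,
\label{refl}
\end{equation}
and under $(a,b,m,\xi)\to(b,-a,-m,-\xi)$. Because of the latter symmetry, we take $m>0$.

\section{Domain wall solutions}

Let $\Lambda>0$. Rescaling the coordinates by $L$, the parameters $m$ and $\Omega$ by $1/L$, and the spinor by $1/\sqrt L$ leaves $\lambda$ unchanged, so we may set $\Lambda=6$. We introduce
$$
	P=\tfrac13(H_\chi+2H_\phi),\qquad w=\tfrac13(H_\phi-H_\chi),\qquad Z=1-P^2 ,
$$
so that $H_\phi=P+w$, $H_\chi=P-2w$, and $H_W=4P+w$. Equations \eqref{E1}, \eqref{E5}, and \eqref{constr} become
\begin{align}
	P'&=2Z-w^2+\tfrac\kappa6s^2,
\label{P}\\
	w'&=\tfrac13\rho-(4P+w)w,\qquad\text{i.e.,}\quad (Ww)'=\tfrac13W\rho,
\label{w}\\
	\Pi&=6-3(P+w)(2P-w).
\label{Pi}
\end{align}
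The mass does not appear explicitly on their right-hand sides. This is what will make the estimates uniform in $m$.

A nonzero solution of Eq.~\eqref{Dirac} never vanishes, so we can define a continuous angle $\alpha$ by
$(a,b)=\sqrt{W\nu}\,\left(\cos\frac\alpha2,-\sin\frac\alpha2\right)$. Then $s=-\nu\sin\alpha$ and
\begin{equation}
	\alpha'=2\varepsilon-2\mu\sin\alpha=\frac{2}{\nu}\left(\rho+ms+\kappa s^2\right).
\label{alpha}
\end{equation}

The boundary conditions at $r=0$ are
\begin{equation}
	\chi=\phi=1,\qquad \xi=0,\qquad P=0,\qquad w=\beta,\qquad \alpha=\alpha_0 .
\label{BC}
\end{equation}
The amplitude $\nu(0)$ is the smallest positive root of the constraint $\Pi=6+3\beta^2$. We consider frequencies $\Omega\ge\Omega_*$, where
\begin{equation}
	\Omega_*=
	\begin{cases}
		13(1+m), & \lambda\le1/8,\\
		K^2(1+m)\quad\text{with}\quad K=10+200\left(\lambda-\tfrac18\right), & \lambda>1/8 .
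	\end{cases}
\label{Omstar}
\end{equation}
For $\lambda\le1/8$ the function $\Pi$ increases with $\nu$, so the root is unique and depends continuously on the data. For $\lambda>1/8$, see Appendix~\ref{app}.

Let $[0,r_*)$ be the maximal interval on which the solution exists and $\Pi>0$. We take $\beta=0$ until Sec.~\ref{sec_asym}.

\subsection{Behavior of the metric functions}
\label{sec_metric}

We first show that
\begin{equation}
	0<w<\tfrac43P,\qquad P^2+w^2<1\qquad\text{for}\quad 0<r<r_* .
\label{D}
\end{equation}
Here we treat $\lambda\le1/8$, that is, $\kappa\ge0$, which includes the linear field. The changes needed for $\lambda>1/8$ are given in Appendix~\ref{app}.

As long as \eqref{D} holds, Eq.~\eqref{Pi} gives $\Pi\le6$ and Eq.~\eqref{P} gives $P'>Z$. Hence
$\left(\ln\chi^2Z\right)'=2P-4w-2PP'/Z<0$, so that $\chi^2Z<1$.
Call the part of the solution with $Z\ge1/10$ the core. In the core $\varepsilon\ge\Omega/\sqrt{10}>4m$, and therefore
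\begin{equation}
	\Pi>\tfrac34\rho+\tfrac\kappa2s^2,\qquad \rho<8 .
\label{core}
\end{equation}
This also holds at $r=0$. We now examine the three parts of the boundary of the sector \eqref{D}.

(i) The axis $w=0$ cannot be reached, since $Ww$ increases by Eq.~\eqref{w}.

(ii) On the line $w=4P/3$ we have $P\le3/5$, so this line lies in the core. There
\begin{equation}
	\left(w-\tfrac43P\right)'=\tfrac13(\rho-8)-\tfrac{56}{27}P^2-\tfrac29\kappa s^2<0 .
\label{line}
\end{equation}
The same inequality at $r=0$, together with (i), shows that the solution enters the sector.

(iii) On the circle $P^2+w^2=1$, Eq.~\eqref{Pi} reads $\Pi=3w(3w-P)$.
The condition $\Pi>0$ thus forces $Z=w^2>1/10$, and we are again in the core. Using \eqref{core}, we obtain
\begin{align}
	\tfrac12\left(P^2+w^2\right)'&=\tfrac13\left(w\rho+\tfrac\kappa2Ps^2\right)-3Pw^2-w^3
\nonumber\\
	&\le w(3w-P)\max\left\{\tfrac43w,P\right\}-3Pw^2-w^3
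\nonumber\\
	&=\max\left\{w^2\left(3w-\tfrac{13}{3}P\right),\,-w\right\}<0 ,
\label{circle}
\end{align}
where the last inequality follows from $0<w\le4P/3$.

Thus the solution cannot reach the boundary of the sector for $0<r<r_*$, and \eqref{D} is proved.

Next, Eqs.~\eqref{Sprime} and \eqref{w} give $|(Ws)'|\le6(Ww)'$. Since $\nu(0)<8/\Omega<1$, it follows that
\begin{equation}
	|s|<\frac1W+6w .
\label{sbound}
\end{equation}
On a finite interval, \eqref{D} keeps $\chi$ and $\phi$ away from zero and infinity, and \eqref{sbound} bounds $\mu$.
Equation \eqref{Dirac} is then a linear system with bounded coefficients, so nothing can blow up.
If $r_*$ is finite, the solution therefore continues through $r_*$, and $\Pi(r_*)=0$.
By \eqref{core} such a point lies outside the core, where $P>3/\sqrt{10}$, $w<1/\sqrt{10}$, and $H_\chi>1/\sqrt{10}$. Equation \eqref{Piprime} then gives
\begin{equation}
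	\Pi'(r_*)<0 .
\label{transv}
\end{equation}

From now on $\lambda$ is arbitrary. In both ranges of $\lambda$ we have $P'>Z/2$, and so $P>\tanh(r/2)$ and $w<\sqrt Z<2e^{-r/2}$.
Consequently $\ln\chi-r$ and $\ln\phi-r$ are bounded on $[0,r_*)$ by absolute constants. With \eqref{sbound}, this yields
\begin{equation}
	\varepsilon+|\kappa s|\le C_1\Omega\,e^{-r/2},
\label{decay}
\end{equation}
where $C_1\ge1$ depends only on $\lambda$.
For use in Sec.~\ref{sec_asym}, we choose $C_1$ so that \eqref{decay} holds with a factor of two to spare.

\subsection{Behavior of the spinor field}
\label{sec_spinor}

Suppose first that $r_*=\infty$. By \eqref{decay}, the matrix of the system \eqref{Dirac} differs from $\mathrm{diag}(m,-m)$ by an integrable function.
Levinson's theorem (Ref.~\cite{CL}, Chap.~3, Theorem~8.1) states that such a system has a basis of solutions
$e^{mr}[(1,0)+o(1)]$ and $e^{-mr}[(0,1)+o(1)]$.
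There are thus two possibilities.
Either the growing mode is present and $\alpha$ tends to an even multiple of $\pi$, or
\begin{equation}
	a,b=O\left(e^{-mr}\right)
\label{bound}
\end{equation}
and $\alpha$ tends to an odd multiple of $\pi$.
The growing mode is responsible for the restriction \eqref{old}, and our aim is to obtain \eqref{bound}.

For finite or infinite $r_*$, define the final angle
$$
	\Theta(\Omega,\alpha_0,\beta)=\lim_{r\to r_*}\alpha(r).
$$
If $\Theta$ is an odd multiple of $\pi$, then $r_*=\infty$. Indeed, at a finite $r_*$ we would have $s=0$ and hence $\Pi=\rho>0$.
\textit{So \eqref{bound} holds, with $r_*=\infty$, whenever $\Theta$ is an odd multiple of $\pi$.}

Put $R=2\ln(C_1\Omega/m)$. For $R<r<r_*$, \eqref{decay} gives $0<\varepsilon<\mu$. Equation \eqref{alpha} then has the following properties:
\begin{itemize}
	\item[(a)] $\alpha'>0$ whenever $\alpha$ is a multiple of $\pi$;
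	\item[(b)] for $r>R$, $\alpha'>0$ whenever $\sin\alpha\le0$;
	\item[(c)] for $r>R$, $\alpha'<0$ whenever $\sin\alpha=1$.
\end{itemize}

We use them first to estimate $\Theta$. By (c), $\alpha$ gains at most $2\pi$ beyond $R$.
Before $R$ it gains at most $4C_1\Omega+2mR\le8C_1\Omega$, by \eqref{alpha} and \eqref{decay}.

For a lower bound, note that $P'\le4$ in the core, because $\kappa s^2/2\le\Pi\le6$ there.
The interval $[0,1/5]$ therefore lies in the core, and on it $Z\ge9/25$ and $\chi\le1/Z<3$.
On this interval Eq.~\eqref{alpha} gives $\alpha'>\varepsilon>\Omega/3$. By (a), $\alpha$ cannot later lose more than $\pi$. Altogether,
\begin{equation}
	\frac{\Omega}{15}-\pi\le\Theta-\alpha_0\le C_2\Omega ,\qquad C_2=8C_1+1 .
\label{Theta}
\end{equation}

The function $\Theta$ need not be continuous. What we need is weaker: \textit{for every odd multiple $\vartheta$ of $\pi$, the sets of data $\{\Theta>\vartheta\}$ and $\{\Theta<\vartheta\}$ are open.}

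Consider the first set. If $\alpha>\vartheta$ at some $r<r_*$, then $\alpha$ stays above $\vartheta$ by (a), and it cannot converge down to $\vartheta$ by (b).
Hence $\Theta>\vartheta$ holds exactly when $\alpha>\vartheta$ at some $r<r_*$. This is an open condition.

Now let $\Theta<\vartheta$. If $r_*$ is finite, then $r_*$ and $\Theta$ are continuous near the given data by \eqref{transv}.
If $r_*=\infty$, then $\Theta\le\vartheta-\pi$, and so $\alpha<\vartheta-\pi/2$ at some $r>R$.
The same is true for nearby data, and (c) then gives $\Theta\le\vartheta-\pi/2$ for them. Thus the second set is also open.

\subsection{The case of symmetric walls}
\label{sec_sym}

Let $n_0$ be the smallest integer with $\pi n_0\ge C_2\Omega_*$, and fix $n\ge n_0$. Put
$$
	\alpha_0=(-1)^n\frac\pi2,\qquad \vartheta=\alpha_0+\left(n+\tfrac12\right)\pi,\qquad \Omega^*=15\pi(n+2) .
$$
The number $\vartheta$ is an odd multiple of $\pi$. By \eqref{Theta}, $\Theta<\vartheta$ at $\Omega=\Omega_*$ and $\Theta>\vartheta$ at $\Omega=\Omega^*$.
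An interval cannot be the union of two disjoint nonempty open sets, so $\Theta=\vartheta$ at some frequency $\Omega_n$. Using \eqref{Theta} once more, we find
\begin{equation}
	\frac{\pi}{C_2}\left(n+\tfrac12\right)\le\Omega_n<15\pi(n+2).
\label{spectrum}
\end{equation}
The corresponding solution exists for all $r\ge0$ and satisfies \eqref{bound}.

Since $a(0)=\mp b(0)$ and $P(0)=w(0)=0$, the data \eqref{BC} are invariant under the reflection \eqref{refl}.
By uniqueness for ordinary differential equations, the solution extends smoothly to the whole axis. The functions $\chi$ and $\phi$ are even, $\xi$ is odd, and $A(-r)=\mp B(r)$.

The angle $\alpha$ runs from an even multiple of $\pi$ at $r=-\infty$ to an odd multiple at $r=+\infty$, and its total change is $(2n+1)\pi$.
By (a) and (b), it never takes its limiting values and crosses each intermediate multiple of $\pi$ exactly once.
Hence each of $A$ and $B$ has exactly $n$ zeros.

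\subsection{The case of asymmetric walls}
\label{sec_asym}

Keep $n\ge n_0$, put $T=C_2\Omega^*+(2n+3)\pi$, and consider the rectangle
$$
	\Omega_*\le\Omega\le\Omega^*,\qquad |\alpha_0|\le T .
$$
For $\beta=0$ and any $\alpha_0$, the solution exists on $[0,1/5]$ with $\Pi>0$ and $P'>0$.
The inequalities propagated in Sec.~\ref{sec_metric} and Appendix~\ref{app} are strict at $r=1/5$, and so is $\alpha>\alpha_0+\Omega/15$.
By continuous dependence on the data, all this remains true for $|\beta|\le\beta_n$ with some $\beta_n>0$, uniformly in $\Omega\in[\Omega_*,\Omega^*]$ and in $\alpha_0$ modulo $2\pi$.
The proofs can then be started from $r=1/5$ instead of $r=0$. Thus \eqref{decay}, \eqref{Theta}, and the two italicized statements of Sec.~\ref{sec_spinor} hold for these $\beta$ as well.

The reflection \eqref{refl} with the lower sign sends $\alpha$ to $\pi-\alpha$ and $w$ to $-w$.
The two halves of the solution are therefore described by
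$$
	\Theta_+=\Theta(\Omega,\alpha_0,\beta),\qquad \Theta_-=\Theta(\Omega,\pi-\alpha_0,-\beta).
$$
Fix $\beta$. We look for a point of the rectangle at which $\Theta_+=(2n+1)\pi$ and $\Theta_-=\pi$.

Let $f_+$ be the distance to the closed set $\{\Theta_+\le(2n+1)\pi\}$ minus the distance to the closed set $\{\Theta_+\ge(2n+1)\pi\}$.
This function is continuous and has the sign of $\Theta_+-(2n+1)\pi$.
In the same way we define a continuous function $f_-$ with the sign of $\Theta_--\pi$.
On the sides of the rectangle, \eqref{Theta} gives:
\begin{itemize}
	\item for $\alpha_0=T$, $f_+>0>f_-$;
	\item for $\alpha_0=-T$, $f_+<0<f_-$;
	\item for $\Omega=\Omega_*$, $\Theta_++\Theta_-\le(2n+1)\pi$, so at least one of $f_\pm$ is negative;
	\item for $\Omega=\Omega^*$, $\Theta_++\Theta_-\ge(2n+3)\pi$, so at least one of $f_\pm$ is positive.
\end{itemize}
Along the boundary, the vector $(f_+,f_-)$ thus goes from the fourth quadrant to the second while avoiding the closed first quadrant, and returns while avoiding the closed third quadrant.
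Its winding number is $\pm1$, so it vanishes at some point inside the rectangle.

At that point we have a solution on the whole axis with $a,b=O\left(e^{-m|r|}\right)$, $\alpha(-\infty)=0$, and $\alpha(+\infty)=(2n+1)\pi$. Again $A$ and $B$ have $n$ zeros each.
Since $P$ is strictly increasing, $r=0$ is its only zero, and there $w=\beta$.
A reflection-symmetric wall has $P=w=0$ at its center. Hence for $\beta\neq0$ the wall is not symmetric about any point.

\subsection{Geometry of the walls and the case of nonzero $M$}
\label{sec_geom}

For all the walls obtained above, $W\rho$ is integrable and $Ws$ and $W\Pi$ are bounded.
Equation \eqref{w} then gives $w=O\left(e^{-4|r|}\right)$. Equation \eqref{Pi}, written as $2Z=\Pi/3+w(P-w)$, gives the same estimate for $Z$.
Together with \eqref{xi}, this shows that, as $r\to\pm\infty$,
\begin{gather}
	\chi=\chi_\pm e^{|r|}\left[1+O\left(e^{-4|r|}\right)\right],\qquad
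	\phi=\phi_\pm e^{|r|}\left[1+O\left(e^{-4|r|}\right)\right],
\nonumber\\
	\frac\xi\phi=c_\pm+O\left(e^{-4|r|}\right),\qquad
	A,B=O\left(e^{-(2+m)|r|}\right),
\label{asympt}
\end{gather}
with constants $\chi_\pm,\phi_\pm>0$ and $c_\pm$.
The substitution $z\to z-c_\pm t$ removes the nondiagonal term at the corresponding end. Both ends are thus asymptotically AdS with a flat boundary.

There are no closed causal curves, since $g^{tt}=\chi^{-2}>0$. Along a geodesic with conserved energy $\mathcal E$ and momentum $\vec p$,
\begin{equation}
	\dot r^2=\frac{\left(\mathcal E+p_z\xi/\phi\right)^2}{\chi^2}-\frac{\vec p^{\,2}}{\phi^2}-\epsilon,\qquad \epsilon=0,\pm1 .
\label{geod}
\end{equation}
The right-hand side is bounded, so $r$ stays bounded on finite intervals of the affine parameter. The other velocities then stay bounded too. The spacetime is geodesically complete.

Walls with $M\neq0$ follow by a change of coordinates. Put $t=\tilde t+uz$, so that $M=u\Omega$. The squared norm of $d\tilde t$ is
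$\chi^{-2}\left[(1+u\xi/\phi)^2-u^2\chi^2/\phi^2\right]$. For small $|u|$ the bracket is bounded away from zero, because $\xi/\phi$ and $\chi/\phi$ are bounded.
A bounded local boost along $z$ then restores the form \eqref{ansatz} and multiplies $A$ and $B$ by reciprocal positive factors.
The nodes and the decay rates are unchanged.

\subsection{Three-dimensional energy density and angular momentum}

By \eqref{asympt}, the charge per unit three-volume is finite:
$$
	Q=\int_{-\infty}^\infty j^t\sqrt g\,dr=\int_{-\infty}^\infty\frac{a^2+b^2}{\chi}\,dr<\infty .
$$
In the presence of the growing mode the integrand would behave as $e^{(2m-1)|r|}$. For $m\ge1/2$, removing this mode is therefore necessary as well as sufficient.

For $M=0$, the components of the energy-momentum tensor listed in the Appendix of Ref.~\cite{DFZ} reduce to
$$
	T^t_{\phantom tz}=\frac{\eta}{2\chi}\left[\varepsilon\left(A^2-B^2\right)+\frac s2\left(H_\chi-H_\eta\right)\right],\qquad
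	T^t_{\phantom tt}=\frac\lambda2s^2-\rho-\frac{qs}{4}+\frac\xi\eta T^t_{\phantom tz}.
$$
On our solutions, both $WT^t_{\phantom tt}$ and $WT^t_{\phantom tz}$ are $O\left(e^{-(1+2m)|r|}\right)$, so their integrals converge absolutely.
Equation \eqref{Sprime} gives $WT^t_{\phantom tz}=-\left(\phi^4s\right)'/4$.
Integrating the last term of $T^t_{\phantom tt}$ by parts and using \eqref{xi}, we find that it cancels the term $-qs/4$. Hence
\begin{equation}
	E_{\text{3D}}\equiv\int_{-\infty}^\infty T^t_{\phantom tt}\sqrt g\,dr=-\Omega Q+\frac\lambda2\int_{-\infty}^\infty Ws^2dr .
\label{energy}
\end{equation}
In particular, $E_{\text{3D}}=-\Omega Q$ for the linear field.

The angular momentum density of Ref.~\cite{DFZ} is $L_\varphi=\sqrt{x^2+y^2}\,T^t_{\phantom tz}$. Its integral across the wall, with the weight $\sqrt g$, vanishes.
The ``second angular momentum density'' $\mathcal L_z=-rT^t_{\phantom tz}$ has the finite integral $-\frac14\int\phi^4s\,dr$.

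Restoring $L$, we have proved the following statement.

\textit{Let $\Lambda=6/L^2>0$, $m\neq0$, and $\lambda$ be arbitrary. There is an integer $n_0\le C(\lambda)\left(1+|m|L\right)$ such that, for every $n\ge n_0$, the Einstein-Dirac equations have a $Z_2$-symmetric solution of the form \eqref{ansatz}, and an asymmetric solution for every sufficiently small $\beta\neq0$.
Each solution is smooth, geodesically complete, and asymptotically AdS on both sides.
The functions $A$ and $B$ have exactly $n$ zeros each and are $O\left(e^{-(2/L+|m|)|r|}\right)$. The charge $Q$ and the energy $E_{\text{3D}}$ are finite.}

For $m=0$ no tuning of the frequency is needed. The estimates of Sec.~\ref{sec_metric} and Appendix~\ref{app} show that $\Pi$ then never vanishes, and $a,b$ are bounded by \eqref{decay}.
Every $\Omega\ge\Omega_*$ thus gives a wall of finite charge and energy.

\subsection{The case without cosmological constant}

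Static walls with $\Lambda=0$ were reported in Ref.~\cite{DF1} for a nonlinear field.
We now show that the model \eqref{ansatz} has regular solutions with $\Lambda=0$ and $\Omega\neq0$, even when the field is linear. Let
$$
	m=0,\qquad |\lambda|<\frac18,\qquad \Omega=-\omega<0,\qquad \sigma=\frac1{2\kappa}=\frac{4}{1-8\lambda}>2 .
$$
Equation \eqref{E1} is solved by $\phi=\eta=1$, and the spacetime is the product of a flat plane and a three-dimensional geometry.
(Rotating three-dimensional solutions with a time-independent spinor and torsion are given in Ref.~\cite{DOS}.)

In terms of the variable $\tau$ defined by $dr=\chi\,d\tau/(2\omega)$, Eqs.~\eqref{Dirac}, \eqref{E5}, \eqref{constr}, and \eqref{xi} read
\begin{gather*}
	a_\tau=\frac{\kappa ab}{\omega}\,a-\frac b2,\qquad b_\tau=-\frac{\kappa ab}{\omega}\,b+\frac a2,\qquad
	(\ln\chi)_{\tau\tau}=\frac{a^2+b^2}{4\omega},\\
	\omega\left(a^2+b^2\right)=2\kappa a^2b^2,\qquad \xi_\tau=\frac{\chi ab}{2\omega}.
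\end{gather*}
For any constant $k$, they are solved on $|\tau|<\pi/2$ by
\begin{equation}
	\chi=\frac{e^{k\tau}}{\cos^\sigma\tau},\qquad
	\xi=\sigma\int_0^\tau\frac{\chi\,d\tau}{\cos\tau},\qquad
	A=\sqrt{\frac{2\sigma\omega}{\chi(1-\sin\tau)}},\qquad
	B=\sqrt{\frac{2\sigma\omega}{\chi(1+\sin\tau)}} .
\label{exact}
\end{equation}
This is checked at once from $\kappa ab/\omega=1/\cos\tau$, $a^2+b^2=4\sigma\omega/\cos^2\tau$, and $b/a=(1-\sin\tau)/\cos\tau$.

As $\delta=\pi/2-|\tau|\to0$, we have $|r|\propto\delta^{1-\sigma}\to\infty$, so the solution covers the whole $r$ axis. The spinor decays on both sides:
$$
	A^2+B^2\propto|r|^{-(\sigma-2)/(\sigma-1)} .
$$
The quantities $H_\chi$ and $q$ are $O(1/|r|)$, and their derivatives are $O\left(r^{-2}\right)$. The 5-bein components of the curvature are linear in these derivatives and quadratic in $H_\chi$ and $q$, so they are $O\left(r^{-2}\right)$.
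Finally, $|\xi|/\chi\to1$, and Eq.~\eqref{geod} again gives geodesic completeness.

The wall is symmetric for $k=0$. For the linear field $\sigma=4$.
The solution \eqref{exact} has positive frequency, but its charge $Q$ diverges. It is regular, but it is not a bound state.

\section{Conclusion}

We have studied the five-dimensional Einstein-Dirac equations for one spinor field and a nondiagonal metric.
In the sector considered, the nondiagonal component only shifts the quartic coupling by $1/8$.
The remaining Einstein equations confine the expansion rates to a fixed sector of a disk until the function $\Pi$ changes sign, and this makes a rigorous shooting argument possible.

The results are as follows.
\begin{itemize}
	\item Walls of finite charge and energy exist for every fermion mass and every quartic coupling. The restrictions $mL<2$ and $mL<1/2$ of Ref.~\cite{DFZ} apply to a generic frequency, and they disappear when the frequency is suitably chosen.
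	\item For $m\neq0$ there are symmetric walls with any number of nodes $n\ge n_0$, where $n_0$ grows at most linearly with the mass. Their frequencies obey \eqref{spectrum}.
	\item For each such $n$ there is a continuum of asymmetric walls.
	\item All these walls are smooth and geodesically complete, and they have no closed causal curves. Their energy is given by Eq.~\eqref{energy} and is negative for $\lambda\le0$.
	\item A cosmological constant is not needed for regularity. For $m=0$ and $|\lambda|<1/8$, Eq.~\eqref{exact} gives complete walls with $\Lambda=0$ on which the spinor and the curvature decay.
\end{itemize}

We have not determined the smallest possible number of nodes, or whether $\Omega_n$ is unique.
Nor have we studied the stability of the walls, the trapping of zero modes of other fields, or the existence of positive-frequency walls of finite charge for $|m|L\ge1/2$.

\appendix

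\section{The estimates for $\lambda>1/8$}
\label{app}

Put $\gamma=-\kappa>0$. Then $K=10+200\gamma$ satisfies $K^2\ge8000\gamma$, and $\Omega\ge K^2(1+m)$.
The core is now defined by $Z\ge1/K$.

Whenever $\varepsilon\ge K(1+m)$ and $\rho\le8$, we have
\begin{equation}
	m|s|\le\frac{\rho}{10},\qquad \gamma s^2\le\frac{\gamma\rho^2}{K^2}\le\frac{\rho}{1000},\qquad \Pi\ge\frac78\rho .
\label{A1}
\end{equation}
At $r=0$, the function $\Pi$ increases with $\nu$ throughout the range $\rho\le8$, and $\Pi\ge7$ at $\rho=8$.
For $3\beta^2<1$ the constraint therefore has exactly one root $\nu(0)$ in this range, and it depends continuously on the data.

We propagate \eqref{D} together with two further inequalities:
\begin{equation}
	\gamma s^2<3Z,\qquad\text{and}\qquad \rho<8\quad\text{in the core}.
\label{A2}
\end{equation}
Both hold at $r=0$. As long as \eqref{D} and \eqref{A2} hold, Eq.~\eqref{P} gives $Z/2<P'\le2Z$.
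It follows that $\chi Z$ decreases and $WZ$ increases, so
\begin{equation}
	\chi Z<1<WZ .
\label{A3}
\end{equation}
The bound \eqref{sbound} is obtained as before. We now show that none of the inequalities can be the first to fail.

In the core, \eqref{A3} gives $\varepsilon\ge K(1+m)$, so \eqref{A1} applies. Since $\Pi\le6$, we get
$$
	\rho\le\frac{48}{7},\qquad \gamma s^2\le\frac{64\gamma}{K^2}<\frac1K\le Z ,
$$
which improves \eqref{A2}. These bounds keep the right-hand side of Eq.~\eqref{line} negative.
In Eq.~\eqref{circle} the term with $\kappa$ is now nonpositive and $\rho\le4\Pi/3$, so the derivative is at most $w^2(3w-13P/3)<0$.
Step (i) is unchanged, and steps (ii) and (iii) concern only points of the core. Thus \eqref{D} persists.
Also, \eqref{A1} shows that $\Pi$ cannot vanish in the core, and that $\alpha'>\varepsilon$ there.

Outside the core, $Z<1/10$, and so $P-w>2/\sqrt{10}$ and $H_\chi>1/\sqrt{10}$.
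The condition $\Pi\ge0$ means $w(P-w)\le2Z$, and hence $w\le\sqrt{10}\,Z$. From \eqref{sbound} and \eqref{A3},
$$
	|s|<\left(1+6\sqrt{10}\right)Z<20Z,\qquad \gamma s^2<\frac{400\gamma}{K}Z<2Z ,
$$
which again improves \eqref{A2}. Finally,
$$
	\gamma s^2\le\gamma|s|\nu=\frac{\gamma|s|\chi}{\Omega}\,\rho\le\frac{20\gamma}{\Omega}\,\rho\le\frac{\rho}{400}.
$$
Since $H_W<5$, the right-hand side of Eq.~\eqref{Piprime} is negative outside the core, which proves \eqref{transv}.
All the facts used in Secs.~\ref{sec_metric}-\ref{sec_asym} therefore hold for $\lambda>1/8$.

\begin{thebibliography}{99}

\bibitem{FSY}
F.~Finster, J.~Smoller, and S.-T.~Yau, Phys. Rev. D \textbf{59}, 104020 (1999).

\bibitem{BKR}
J.~L.~Bl\'azquez-Salcedo, C.~Knoll, and E.~Radu, Phys. Rev. Lett. \textbf{126}, 101102 (2021).

\bibitem{KZ}
R.~A.~Konoplya and A.~Zhidenko, Phys. Rev. Lett. \textbf{128}, 091104 (2022).

\bibitem{LiuMiao}
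H.-C.~Liu and R.-X.~Miao, ``Traversable wormhole in AdS and entanglement,'' arXiv:2501.02324.

\bibitem{DFM}
V.~Dzhunushaliev, V.~Folomeev, and M.~Minamitsuji, Rep. Prog. Phys. \textbf{73}, 066901 (2010).

\bibitem{DF1}
V.~Dzhunushaliev and V.~Folomeev, ``Spinor brane,'' arXiv:0909.2741.

\bibitem{CuiLiu}
Z.-Q.~Cui and Y.-X.~Liu, ``Spinor walls in five-dimensional warped spacetime,'' arXiv:2210.01498.

\bibitem{DF2}
V.~Dzhunushaliev and V.~Folomeev, ``Thick brane solutions supported by two spinor fields,'' arXiv:1104.2733.

\bibitem{DFZ}
V.~Dzhunushaliev, V.~Folomeev, and D.~Zholdakhmet, ``Spinor domain wall and test fermions on an arbitrary domain wall,'' Eur. Phys. J. C \textbf{83} (2023), doi:10.1140/epjc/s10052-023-11742-1, arXiv:2303.02990.

\bibitem{IqbalLiu}
N.~Iqbal and H.~Liu, Fortschr. Phys. \textbf{57}, 367 (2009).

\bibitem{BCDM}
M.~Balabane, T.~Cazenave, A.~Douady, and F.~Merle, Commun. Math. Phys. \textbf{119}, 153 (1988).

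\bibitem{LeTreust}
L.~Le~Treust, ``Existence of nodal solutions for Dirac equations with singular nonlinearities,'' arXiv:1208.2453.

\bibitem{Weinbaum}
R.~J.~Weinbaum, ``Obstructions to traversable wormholes in Einstein-Dirac theory,'' arXiv:2607.28738.

\bibitem{CL}
E.~A.~Coddington and N.~Levinson, \textit{Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955).

\bibitem{DOS}
T.~Dereli, N.~\"Ozdemir, and \"O.~Sert, ``Einstein-Cartan-Dirac theory in (1+2)-dimensions,'' arXiv:1002.0958.

\end{thebibliography}

\end{document}
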